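# Non-relativistic stars of arbitrary polytropic index in higher-curvature gravity: a sharp solvability criterion and the minimum stellar radius

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the existence and uniqueness problem for the modified Lane–Emden (LE) equation of linearized higher-curvature gravity (HCG) for all polytropic indices $n\ge1$. Explicit solutions have been known only for $n=0$ and $1$. Let $\alpha$ and $\beta$ be the coefficients of the Weyl-squared and $R^2$ terms. We prove that the boundary-value problem is solvable for every value of the LE length if and only if $\alpha\le12\beta$ or $\beta=0$, and that the solution is then unique. In the remaining theories, polytropes cease to exist when the LE length is small. For $\alpha>12\beta$ we also obtain, in closed form, an optimal lower bound on the stellar radius that is independent of the equation of state. In "$R+C^2$" gravity it states that a star of radius $R$ requires $\sqrt\alpha<3\sqrt3\,R/(2\sqrt2\,\pi)\approx0.585\,R$.

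## I. Introduction

Curvature corrections to General Relativity (GR) are expected from both renormalization and effective field theory. Around flat space-time, their linear dynamics is captured by the action

$$
S_{\rm g}=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\left(R-\alpha\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2\right).\tag{1}
$$

We take $\alpha,\beta\ge0$, not both zero. Stelle [1] showed that the theory contains a repulsive spin-2 mode of mass $m_2=1/\sqrt{2\alpha}$ and an attractive spin-0 mode of mass $m_0=1/\sqrt{6\beta}$. Schmidt [2] observed that the total force is attractive at all distances when $m_0\le2m_2$, that is $\alpha\le12\beta$, and repulsive at short distances otherwise.

Polytropic stars are the simplest objects in which these forces balance pressure. Their higher-order LE equations go back to Chen and Shao [3] and Chen *et al.* [4]. The "$R+R^2$" case was studied in integro-differential form in [5] and numerically in [6], and relativistic stars were computed in [7]. The work closest to ours is that of Tonosaki, Tachinami and Sendouda [8]. They derived the boundary conditions, which involve integrals of the unknown profile, and solved the problem for $n=0$ and $1$. By demanding that a star be at most twice as large as in GR, they also estimated $\sqrt\alpha\lesssim2\ell$, where $\ell$ is the LE length. A sequel [9] treats massive gravity for the same two indices. Since the problem is not an initial-value problem, neither existence nor uniqueness is automatic, and these works leave both open for general $n$.

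Related results are known for aggregation–diffusion equations. For attractive kernels, steady states are radially decreasing [10], and they are unique at fixed mass when $n\le1$, whereas uniqueness can fail for $n>1$ [11]. For Riesz kernels, Chan *et al.* [12] proved uniqueness for $n\ge1$ by applying the monotonicity formula of Frank, Lenzmann and Silvestre [13] to the difference of two solutions. We borrow this strategy. The formula itself rests on an energy with positive kinetic terms, which the spin-2 ghost spoils, so different identities are needed here.

We shall prove the following statements about the boundary-value problem defined in Sec. II.

**Theorem 1.** Let $n\ge1$.

- (a) If $\alpha\le12\beta$ or $\beta=0$, there is exactly one solution for every $\ell>0$.
- (b) If $\alpha>12\beta>0$, there is an $\ell_0(n,\alpha,\beta)>0$ such that no solution exists for $\ell<\ell_0$.
- (c) The solution in (a) has a finite radius if $n\le4$, or if $n<5$ and $m_2\le2m_0$. If $\alpha>0$, it has a finite radius for every $n$, including $n\ge5$, once $\ell$ is small enough.

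**Theorem 2.** Let $\alpha>12\beta$. Consider a static spherical star with nonzero pressure, whose density nowhere increases in the direction in which gravity lowers the pressure [condition (21) below]. Its radius satisfies

$$
R>R_*\equiv\frac1\omega\left(\arctan\frac{m_0}\omega+\arctan\frac{m_2}\omega\right),\qquad \omega^2\equiv\frac{3}{2(\alpha-12\beta)},\tag{2}
$$

and $R_*$ cannot be replaced by a larger constant. For $\beta=0$, $R_*=2\pi/(3\sqrt3\,m_2)$.

Section II formulates the problem. Section III constructs the solutions and proves their uniqueness. Section IV treats the theories with short-range repulsion, and Sec. V concludes. Two appendices contain technical steps.

We set $c=1$. A prime denotes $d/dr$, $\triangle$ is the flat Laplacian, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb R^3)$. From now on $R$ denotes the stellar radius.

## II. Hydrostatic equilibrium and the modified LE problem

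### A. Gravitational potential

A static non-relativistic source generates the potential $\Psi=-4\pi G\,\mathcal K*\rho$, where [1,8]

$$
\mathcal K(r)=\frac1{4\pi r}\left(1+\frac13e^{-m_0r}-\frac43e^{-m_2r}\right).\tag{3}
$$

Write $a=m_0^2$ and $b=m_2^2$, and let $Y_a=(a-\triangle)^{-1}$ be convolution with $e^{-\sqrt a\,r}/(4\pi r)$. For an infinite mass we set $Y_a=0$ and $aY_a=1$, and likewise for $b$. Then $\triangle\Psi=4\pi G\,\mathcal G\rho$, where $\mathcal G$ and its Fourier symbol are

$$
\mathcal G=\frac{4bY_b-aY_a}3,\qquad 
\hat{\mathcal G}(k)=\frac{1+\epsilon k^2}{1+sk^2+tk^4},\tag{4}
$$

with

$$
\epsilon=\frac4{3a}-\frac1{3b}=\frac23(12\beta-\alpha),\qquad s=\frac1a+\frac1b,\qquad t=\frac1{ab}.
$$

To recover Schmidt's criterion, put $\gamma(x)=\int_0^xye^{-y}dy$. Then

$$
-4\pi r^2\mathcal K'=\tfrac13\left[4\gamma(m_2r)-\gamma(m_0r)\right].
$$

Since $\gamma(2x)<4\gamma(x)$, we have $\mathcal K'<0$ everywhere when $\epsilon\ge0$.

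### B. Boundary-value problem

Let $P\propto\rho^{1+1/n}$ and $\rho=\rho_{\rm c}\,\varrho$, and define

$$
\ell^2=\frac{(n+1)P_{\rm c}}{4\pi G\rho_{\rm c}^2},\qquad \lambda=\ell^{-2}.
$$

For $n>1$, small $\ell$ means high central density. Hydrostatic equilibrium reads

$$
\triangle\theta=-\lambda\,\mathcal G\varrho,\qquad \theta(0)=1,\quad\theta'(0)=0,\qquad
\varrho=\begin{cases}\theta^n&(r<R),\\0&(r\ge R),\end{cases}\tag{5}
$$

where $R$ is the first zero of $\theta$. We use (5) to extend $\theta$ outside the star. We also admit $R=\infty$, and in that case only, we require $\theta$ to be non-increasing.

This is the problem posed in [8], with $\xi=r/\ell$ and $\mu_{0,2}=m_{0,2}\ell$. Applying $(\triangle-a)(\triangle-b)$ to (5) gives their sixth-order equation, and expanding (5) at the center gives their boundary conditions. Conversely, those conditions remove the regular homogeneous solutions that the operator introduces.

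One integration gives

$$
\theta'=\lambda F[\varrho],\qquad F[\varrho]=-\frac{m(r)}{r^2}+\frac13(Y_a\varrho)'-\frac43(Y_b\varrho)',\qquad m(r)=\int_0^r\varrho\,\tilde r^2d\tilde r.\tag{6}
$$

For $0\le\varrho\le1$ we have $|F|\le Cr$, and $F$ is bounded above.

### C. Monotonicity and fall-off

For $\epsilon\ge0$, every solution is non-increasing (Appendix A). In particular $\varrho=\theta_+^n$, where $\theta_+=\max(\theta,0)$.

The relation $\varrho=\theta_+^n$ also holds for $\beta=0$. Outside a finite star, $r^2F$ is a constant plus a positive multiple of $(1+m_2r)e^{-m_2r}$. It therefore decreases from its surface value, which is non-positive.

If $R=\infty$, the function $\theta-\lambda(Y_a\varrho-4Y_b\varrho)/3$ is bounded and has derivative $-\lambda m/r^2$. Hence $\int^\infty m\,r^{-2}dr<\infty$, which forces $m=o(r)$. Since $m\ge\varrho r^3/3$, every solution obeys

$$
\varrho=O(r^{-2}).\tag{7}
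$$

The Yukawa potentials of $\varrho$ and their first derivatives are then $O(r^{-2})$ as well.

## III. Solutions for $\alpha\le12\beta$ and for $\beta=0$

### A. Existence

This step works for all $n>0$. Let $\mathcal C$ be the closed convex set of continuous non-increasing functions on $[0,\infty)$ with $\theta(0)=1$, in the topology of locally uniform convergence. Define

$$
(\mathcal T\theta)(r)=1+\lambda\int_0^r\min\{0,F[\theta_+^n]\}\,d\tilde r.\tag{8}
$$

This maps $\mathcal C$ into itself and is continuous by dominated convergence. Its image is relatively compact because $|F|\le Cr$. The Schauder–Tychonoff theorem gives a fixed point $\theta$. It solves (6) provided that $F\le0$ everywhere, which we now check.

For $\epsilon\ge0$, the density is a superposition of uniform balls and a non-negative constant. The constant contributes a non-positive multiple of $r$ to $F$. Each ball contributes non-positively, since the convolution of two radially decreasing functions is radially decreasing.

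For $\beta=0$, suppose that $F>0$ on a maximal interval $(r_1,r_2)$, so that $F(r_1)=0$. By (8), $\varrho$ is constant on this interval. Since $Y_b\varrho$ is non-increasing, the quantity

$$
r^{-2}(r^2F)'=\tfrac13(\varrho-4bY_b\varrho)
$$

is non-decreasing there. It is positive at points arbitrarily close to $r_1$, and hence throughout the interval. Thus $r_2=\infty$ and $F$ grows at least linearly, contradicting its upper bound.

### B. Uniqueness in "$R+C^2$" gravity

With the bounded function $v=bY_b\varrho$, Eq. (5) becomes

$$
\triangle\theta=\frac\lambda3(\theta_+^n-4v),\qquad\triangle v=b(v-\theta_+^n).
$$

For two solutions, set $w=\theta_1-\theta_2$ and $d=v_2-v_1$, labelled so that $d(0)\ge0$. Then $w(0)=0$ and

$$
\triangle w=\frac\lambda3(\varrho_1-\varrho_2+4d),\qquad\triangle d=b(d+\varrho_1-\varrho_2).\tag{9}
$$

If $d(0)>0$, both right-hand sides are positive at the center. They remain positive as long as $w\ge0$ and $d>0$, so both functions increase forever. Then $\triangle d\ge b\,d(0)$, and $d$ is unbounded, which is impossible.

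Hence $d(0)=0$. Uniqueness for the regular initial-value problem gives $\theta_1=\theta_2$ up to the first zero, and therefore everywhere. This argument also covers all $n>0$.

### C. Uniqueness in "$R+R^2$" gravity and in generic HCG

Let $\epsilon\ge0$ and $n\ge1$. For two solutions, again set $w=\theta_1-\theta_2$. Then

$$
\sigma\equiv\lambda(\varrho_1-\varrho_2)=Vw,\qquad V=n\lambda\int_0^1\left[\zeta\theta_1+(1-\zeta)\theta_2\right]_+^{\,n-1}d\zeta.
$$

For $n=1$ the integrand is understood as a step function. As in [12], the essential fact is that $V$ is bounded, non-negative and non-increasing.

Define the multiplier $\mathcal Mg=rg'+\frac12[g-g(0)]$. Because $w(0)=0$, integration by parts yields two inequalities:

$$
\int_0^\infty\sigma w'\,dr=\frac12\int_0^\infty V(w^2)'dr\ge0,\qquad
\int_0^\infty\sigma\,\mathcal Mw\,dr=\frac12\int_0^\infty V(rw^2)'dr\ge0.\tag{10}
$$

We show that, unless $w=0$, the field equation makes one of these integrals negative.

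Put $f=(aY_a)(bY_b)\sigma$ and $\chi=w-\epsilon f+\epsilon f(0)$. By (4) and (5),

$$
\sigma=f-s\triangle f+t\triangle^2f,\qquad-\triangle w=f-\epsilon\triangle f,\qquad-\triangle\chi=f,\qquad\chi(0)=0.\tag{11}
$$

The source $\sigma$ is Lipschitz. For finite $b$ we therefore have $w,f\in C^4$ and $\chi\in C^6$, with two derivatives fewer when $b=\infty$. By (7) and (11), $f=O(r^{-2})$, and each of $g=w,f,\chi$ satisfies

$$
g=O(1),\qquad g'=O(r^{-1}),\qquad g^{(j)}=O(r^{-2})\quad(j\ge2)\tag{12}
$$

up to its order of differentiability. These bounds remove all boundary terms at infinity below.

#### 1. $m_0^2\le2m_2^2$

Dividing $1+sk^2+tk^4$ by $1+\epsilon k^2$ turns (11) into

$$
\sigma=c_2\triangle^2w-c_1\triangle w+c_0f,\tag{13}
$$

where

$$
c_2=\frac3{4b-a},\qquad c_1=\frac{3(4b^2-a^2)}{(4b-a)^2},\qquad c_0=1-c_1=\frac{4(b-a)^2}{(4b-a)^2}.
$$

All three coefficients are non-negative for $a\le2b$. In "$R+R^2$" gravity they equal $0$, $3/4$ and $1/4$.

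With $\eta=w'/r$ we have $(\triangle w)'=4\eta'+r\eta''$. Integration by parts gives

$$
\begin{aligned}
\int_0^\infty(\triangle^2w)\,w'dr&=\int_0^\infty(4\eta'+r\eta'')(\eta-r\eta')\,dr=-\frac32\eta(0)^2-4\int_0^\infty r\eta'^2dr,\\
\int_0^\infty(-\triangle w)\,w'dr&=-2\int_0^\infty\frac{w'^2}r\,dr,\\
\int_0^\infty f\,w'dr&=\int_0^\infty\left(-\chi'\triangle\chi+\epsilon ff'\right)dr=-2\int_0^\infty\frac{\chi'^2}r\,dr-\frac\epsilon2f(0)^2 .
\end{aligned}\tag{14}
$$

All three integrals are non-positive. By the first inequality in (10), each one that enters (13) with a positive coefficient must vanish. If $c_1>0$, this gives $w=0$. Otherwise $c_0=1$, so $\chi=0$, then $f=0$, and again $w=0$.

#### 2. $2m_2^2<m_0^2\le4m_2^2$

Here $c_1<0$, or the division fails altogether, so we use the second multiplier. Define

$$
Q_j[g]=-\int_0^\infty\left[(-\triangle)^jg\right]\mathcal Mg\,dr .
$$

Let $\|\cdot\|$ be the norm of $L^2((0,\infty),dr)$, and now put $\eta=\chi'/r$. Appendix B proves that $Q_1,Q_2,Q_3\ge0$ and that

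$$
\|g'\|^2\le Q_1[g],\qquad\|f\|^2\le\tfrac{15}2Q_2[\chi],\qquad\|\eta\|^2\le\tfrac65Q_2[\chi].\tag{15}
$$

Insert $\mathcal Mw=\mathcal M\chi+\epsilon\,\mathcal Mf$ and (11) into the second integral of (10):

$$
\int_0^\infty\sigma\,\mathcal Mw\,dr=-(A+B+C)-tQ_3[\chi]-\epsilon tQ_2[f]+\epsilon I,\tag{16}
$$

where

$$
A=Q_1[\chi],\qquad B=sQ_2[\chi],\qquad C=\epsilon sQ_1[f].
$$

The only term of indefinite sign is

$$
I=\int_0^\infty f\,\mathcal Mf\,dr=-\frac{f(0)}2\int_0^\infty f\,dr=f(0)\int_0^\infty\eta\,dr .
$$

To bound it we use $f(0)^2\le2\|f\|\|f'\|$ and Carlson's inequality $(\int|\eta|\,dr)^2\le\pi\|\eta\|\|r\eta\|$. The latter is Cauchy–Schwarz with the weight $L^2+r^2$, optimized over $L$. Together with (15) they give

$$
I^2\le6\pi\,Q_2[\chi]\sqrt{Q_1[\chi]\,Q_1[f]}.
$$

In the present range $\epsilon/s=(4b-a)/[3(a+b)]<2/9$. Using $B\sqrt{AC}\le(A+B+C)^2/8$, we obtain

$$
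\epsilon^2I^2\le6\pi\left(\frac\epsilon s\right)^{3/2}B\sqrt{AC}\le\frac{3\pi}4\left(\frac29\right)^{3/2}(A+B+C)^2\le\frac14(A+B+C)^2.\tag{17}
$$

Thus (16) is at most $-(A+B+C)/2$, while (10) says that it is non-negative. Hence $A=0$, so $\chi=f=w=0$. This proves Theorem 1(a).

The power law has entered only through its monotonicity and convexity. The same proof applies whenever the density is a convex increasing function of the specific enthalpy that vanishes with it. An example is Chandrasekhar's white-dwarf equation of state.

### D. Finiteness of the radius

Suppose that $R=\infty$. By Sec. II C, $\theta\to0$ and $\theta=\lambda\,\mathcal K*\varrho$. The Newtonian part of $\mathcal K*\varrho$ is at least $m/r\ge r^2\theta^n/3$, and it dominates the $O(r^{-2})$ Yukawa parts at large $r$. Therefore $\theta^{n-1}\le6/(\lambda r^2)$ for large $r$.

This excludes $n=1$. For $1<n<5$ it gives $\varrho=O(r^{-\nu})$ with some $\nu>5/2$, so the following integrals converge absolutely:

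$$
\int\theta^{n+1}d^3x=\lambda\langle\varrho,\mathcal K*\varrho\rangle,\qquad
\frac3{n+1}\int\theta^{n+1}d^3x=-\int\varrho\,r\theta'\,d^3x=-\frac\lambda2\langle\varrho,(r\mathcal K')*\varrho\rangle .
$$

The Fourier transforms of $\mathcal K$ and $-r\mathcal K'$ are $\hat{\mathcal G}/k^2$ and $(\hat{\mathcal G}+k\,\partial_k\hat{\mathcal G})/k^2$. Hence

$$
\int k\,\partial_k\hat{\mathcal G}\,\frac{|\hat\varrho|^2}{k^2}d^3k=\frac{5-n}{n+1}\int\hat{\mathcal G}\,\frac{|\hat\varrho|^2}{k^2}d^3k>0.\tag{18}
$$

The symbol $\hat{\mathcal G}$ is decreasing if $\beta=0$ or $0\le\epsilon\le s$, and $\epsilon\le s$ is equivalent to $m_2\le2m_0$. In these cases (18) is impossible.

For any $\epsilon\ge0$ we have $\epsilon\le4/(3a)$. With $y=k^2/a$, this gives

$$
\frac{k\,\partial_k\hat{\mathcal G}}{\hat{\mathcal G}}\le\frac{2y}{(3+4y)(1+y)}<\frac15,\tag{19}
$$

which contradicts (18) for $n\le4$.

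Finally, let $0<\alpha\le12\beta$ and let $n$ be arbitrary. The kernel is then positive and continuous, with a Newtonian tail. Thus $\mathcal K(x-y)\ge c\,\mathcal K(y)$ for some $c>0$, all $y$, and all $x$ in a fixed ball $\mathcal B$ about the origin. If $R=\infty$, the normalization $\theta(0)=1$ gives $\theta\ge c$ on $\mathcal B$, and so

$$
1=\lambda\int\mathcal K\varrho\,d^3x\ge\lambda c^n\int_{\mathcal B}\mathcal K\,d^3x.\tag{20}
$$

This fails for large $\lambda$. The corresponding statement for $\beta=0$ is proved in Sec. IV B, which completes Theorem 1(c).

## IV. Stars with short-range repulsion: $\alpha>12\beta$

### A. Minimum radius

Here $\epsilon=-1/\omega^2$. We drop the polytropic assumption and let $\rho\ge0$ be a radial function of bounded variation that vanishes for $r>R$. The pressure satisfies $P'=-\rho\Psi'$, $P(R)=0$ and $P\not\equiv0$. The hypothesis of Theorem 2 is

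$$
\Psi'\,d\rho\le0\quad\text{as a measure}.\tag{21}
$$

It holds for barotropic matter with $dP/d\rho\ge0$, and for any star in which density and pressure both decrease outward. It implies

$$
G\,\langle\rho,\mathcal G\rho\rangle=\int_0^\infty\rho\,(r^2\Psi')'dr=-\int_0^\infty r^2\Psi'\,d\rho\ge0.\tag{22}
$$

We now show that $\langle\rho,\mathcal G\rho\rangle\le0$ for every radial $\rho\in L^2$, of any sign, supported in $r\le R_*$. First take $\beta>0$, and put

$$
y=rY_aY_b\rho,\qquad p=m_0+m_2,\qquad q=m_0m_2,\qquad u=y''+py'+qy .
$$

Then

$$
(a-\partial_r^2)(b-\partial_r^2)y=r\rho,\qquad y(0)=y''(0)=0,\qquad r\,\mathcal G\rho=\frac{ab}{\omega^2}(\omega^2y+y'').
$$

Outside the support, $y$ is a combination of $e^{-m_0r}$ and $e^{-m_2r}$, so $u=0$ there. At the center $u(0)=py'(0)$. Integrating by parts and using $p^2-2q=a+b$, we find

$$
\begin{aligned}
\int_0^\infty r\rho\,y\,dr&=\int_0^\infty\left[y''^2+(a+b)y'^2+ab\,y^2\right]dr=\int_0^{R_*}u^2dr+\frac{u(0)^2}p,\\
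-\int_0^\infty r\rho\,y''dr&=\int_0^\infty\left[y'''^2+(a+b)y''^2+ab\,y'^2\right]dr=\int_0^{R_*}u'^2dr+\frac{q\,u(0)^2}p .
\end{aligned}
$$

The definition (2) gives $0<\omega R_*<\pi$ and $\omega\cot\omega R_*=(\omega^2-q)/p$. Therefore

$$
\begin{aligned}
\frac{\omega^2}{4\pi ab}\langle\rho,\mathcal G\rho\rangle&=\int_0^{R_*}(\omega^2u^2-u'^2)\,dr+\omega\cot(\omega R_*)\,u(0)^2\\
&=-\int_0^{R_*}\left[u'+\omega\cot\big(\omega(R_*-r)\big)\,u\right]^2dr\le0 .
\end{aligned}\tag{23}
$$

For $\beta=0$, let $a\to\infty$. Then $aY_a\to1$ strongly in $L^2$, and $R_*$ tends to its value at $\beta=0$. This proves the inequality for supports in smaller balls, and density extends it to $r\le R_*$.

Suppose now that a star has $R\le R_*$. By (22) and (23), $\rho$ is a null vector of a semidefinite form, so $\mathcal G\rho=0$ for $r<R$. Then $\Psi'=0$ and $P\equiv0$, a contradiction. This proves the bound (2).

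### B. Optimality

#### 1. "$R+C^2$" gravity

Fix any $n>0$ and let $\lambda\to\infty$ along the solutions of Sec. III. Their densities are monotone and lie in $[0,1]$. Along a subsequence they converge pointwise to some $\varrho$, and the radii converge to some $R_\infty\in[0,\infty]$.

The inequality $\triangle\theta(0)\le0$ gives $4bY_b\varrho(0)\ge1$, which survives in the limit. Hence $\varrho\not\equiv0$, and $X=Y_b\varrho$ is positive.

Since $0\le\theta\le1$ inside each star, (5) gives $\mathcal G\varrho=0$ for $r<R_\infty$. There $\varrho=4bX$ and $\triangle X=-3bX=-\omega^2X$. Thus $X\propto\sin(\omega r)/r$, and positivity forces $R_\infty\le\pi/\omega$. Matching to the exterior form $e^{-m_2r}/r$ gives

$$
\omega\cot\omega R_\infty=-m_2,\qquad\text{so}\qquad R_\infty=\frac{2\pi}{3\sqrt3\,m_2}=R_*.\tag{24}
$$

Polytropes of every index therefore have a finite radius at small $\ell$, and this radius tends to $R_*$ as $\ell\to0$.

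#### 2. Generic HCG

For finite $a$, Eq. (4) implies

$$
\triangle\mathcal G\rho=\kappa\rho+\tfrac13\left(4b^2Y_b\rho-a^2Y_a\rho\right),\qquad\kappa=\tfrac13(a-4b)>0.\tag{25}
$$

Take a core with $r\rho=\sin\omega r$ for $r<R_0$, where $R_0<R_*$. Surround it by a shell with $r\rho=N$, a constant, for $R_0<r<R_0+\delta$. Inside the core, $Y_{\mu^2}\rho=\rho/(\mu^2+\omega^2)$ holds precisely when

$$
N\,\frac{1-e^{-\mu\delta}}\mu=S_\mu\equiv\frac{\cos\varphi_\mu\,\cos(\omega R_0-\varphi_\mu)}\omega,\qquad\varphi_\mu=\arctan\frac\mu\omega.\tag{26}
$$

As $R_0\uparrow R_*$, both $S_{m_0}$ and $S_{m_2}$ tend to the same positive limit, while

$$
S_{m_2}-S_{m_0}=\omega^{-1}\sin\big(\omega(R_*-R_0)\big)\sin(\varphi_{m_0}-\varphi_{m_2})>0 .
$$

The ratio of the left-hand sides of (26) for $\mu=m_2$ and $\mu=m_0$ is $1+(m_0-m_2)\delta/2+O(\delta^2)$. Both conditions can therefore be met, with $\delta\to0$, $N\to\infty$ and $N\delta$ bounded.

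In the core we then have $\mathcal G\rho=\hat{\mathcal G}(\omega)\rho=0$. In the shell the term $\kappa\rho$ dominates (25), so the $C^1$ function $\mathcal G\rho$ is positive there. Consequently $\Psi'=0$ in the core and $\Psi'>0$ in the shell. The resulting star has positive pressure and satisfies (21), and its radius $R_0+\delta$ tends to $R_*$. This completes Theorem 2.

### C. Non-existence at small $\ell$

Let $\alpha>12\beta>0$ and $n\ge1$. We use a blow-up argument in the manner of Gidas and Spruck [14], without assuming that finite stars have monotone profiles.

Suppose that solutions $\theta_j$ exist with $\lambda_j\to\infty$. Let $H_j\ge1$ be the maximum of $\theta_j$ in the star, attained at a point $x_j$. Put

$$
u_j=\theta_j/H_j,\qquad\tilde\varrho_j=\varrho_j/H_j^n,\qquad\Lambda_j=\lambda_jH_j^{n-1}\to\infty .
$$

Inside the star we have $0\le u_j\le1$, $\tilde\varrho_j=u_j^n$ and $\triangle u_j=-\Lambda_j\mathcal G\tilde\varrho_j$. Theorem 2 gives $R_j>R_*$.

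**Step 1: the Yukawa potentials tend to zero near $x_j$.** Translate $x_j$ to the origin. Along a subsequence, $\tilde\varrho_j$ converges weakly-$*$ to some $\tilde\varrho\ge0$, and the stellar interiors converge to a ball, a half-space or $\mathbb R^3$. Call this limit $\Omega$. The Yukawa potentials converge locally uniformly to $X=Y_b\tilde\varrho$ and $Z=Y_a\tilde\varrho$.

Because $u_j$ is bounded and $\Lambda_j\to\infty$, we have $\mathcal G\tilde\varrho=0$ in $\Omega$. By (4) and (25), this gives

$$
aZ=4bX,\qquad\tilde\varrho=\frac{4b(a-b)}{a-4b}X,\qquad\triangle X=-\omega^2X\qquad\text{in }\Omega.\tag{27}
$$

Suppose that $\tilde\varrho\not\equiv0$, so that $X$ and $Z$ are positive.

- If $\Omega$ is unbounded, it contains a ball of radius greater than $\pi/\omega$. The spherical average of $X$ about the center of that ball is a positive multiple of $\sin(\omega r)/r$. This changes sign, which is impossible.
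- If $\Omega$ is a ball, $X$ and $Z$ are radial about its center and of class $C^1$. By (27) their logarithmic derivatives agree at its surface. Their exterior forms, $e^{-m_2r}/r$ and $e^{-m_0r}/r$, show that these derivatives differ.

Hence $\tilde\varrho=0$ and $X=Z=0$.

**Step 2: rescaling.** Return to the original coordinates, and set $\delta_j=(\kappa\Lambda_j)^{-1/4}\to0$ and $r_j=|x_j|$. By Step 1 and (25),

$$
\delta_j^4\,\triangle^2u_j=-u_j^n+o(1)\tag{28}
$$

uniformly in the part of the star within any fixed distance of $x_j$.

Suppose first that $r_j/\delta_j$ is bounded along a subsequence. Since $R_j/\delta_j\to\infty$, interior elliptic estimates give a locally uniform subsequential limit $U$ of $u_j(\delta_j\,\cdot)$ on $\mathbb R^3$. It satisfies $0\le U\le1$, $\max U=1$ and $\triangle^2U=-U^n$. Testing with a cutoff function at scale $L$ yields $\int_{|x|<L}U^nd^3x\le C/L$. Hence $U=0$, a contradiction.

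Otherwise $r_j/\delta_j\to\infty$. Consider $U_j(z)=(r/r_j)\,u_j(r)$ with $r=r_j+\delta_jz$ and $z\le0$. Since $(ru)''''=r\triangle^2u$, both $U_j$ and its fourth derivative are locally bounded. A subsequence converges to a function with

$$
\partial_z^4U=-U^n,\qquad0\le U\le1\quad\text{on }(-\infty,0],\qquad U(0)=1.\tag{29}
$$

The intermediate derivatives of $U$ are bounded by interpolation. The third derivative is non-increasing, and its limit at $-\infty$ must vanish, so it is non-positive. The same reasoning applies in turn to the second and first derivatives. Thus $U\ge U(0)=1$, so $U\equiv1$, which contradicts (29). This proves Theorem 1(b).

## V. Conclusion

We have determined in which theories of the class (1) the modified LE problem is always solvable for $n\ge1$.

In Sec. III we showed that, for $\alpha\le12\beta$ and for $\beta=0$, the central conditions determine exactly one star. The nonlocal boundary conditions of [8] thus leave neither a gap nor an ambiguity in these theories. When $\alpha>0$, even polytropes with $n\ge5$ acquire a surface at high central density, in contrast to GR.

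In Sec. IV we showed that solvability fails at small $\ell$ in all the other theories. In that regime the closed-form $n=1$ expressions of [8] cannot describe a star whose density is positive up to its surface. We also obtained the optimal minimum radius (2). For "$R+C^2$" gravity it gives

$$
\sqrt\alpha<\frac{3\sqrt3}{2\sqrt2\,\pi}\,R\approx0.585\,R.\tag{30}
$$

Unlike the estimate $\sqrt\alpha\lesssim2\ell$, this involves only the observed radius and needs no assumption about how far a star may deviate from GR. Pressureless stars and radius bounds of a similar kind are known in Eddington-inspired gravity [15,16]. The bound is not meant to compete with laboratory tests of Newton's law.

Our results concern spherical stars in the linearized non-relativistic theory. For $0<n<1$ we have proved existence in the theories of Theorem 1(a), but uniqueness only for $\beta=0$. The threshold $\ell_0$ in Theorem 1(b) is not explicit. It would be interesting to compute it, and to learn whether stars with detached shells continue the sequence below it.

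## Appendix A: Monotonicity of finite stars

We use the integral form of the moving-plane method [17]; compare also [10]. Let $\epsilon\ge0$ and $R<\infty$, so that $\theta={\rm const}+\lambda\,\mathcal K*\varrho$ with $\mathcal K'<0$. Then $\theta'<0$ for $r\ge R$, and hence $\varrho=\theta_+^n$.

Call $d>0$ admissible if $\theta(r_1)\ge\theta(r_2)$ whenever $0\le r_1<r_2$ and $r_1+r_2\ge2d$. The value $d=R$ is admissible, and the admissible set is closed in $(0,\infty)$.

Let $d$ be admissible, and let $x^*$ be the reflection of $x$ in the plane $x^1=d$. For $y^1>d$ we have $|y^*|<|y|$ and $|y|+|y^*|\ge2d$, so $\varrho(y^*)\ge\varrho(y)$. The inequality is strict on an open set, because a nonzero compactly supported function cannot be symmetric about two distinct parallel planes. For $x^1>d$, therefore,

$$
\theta(x^*)-\theta(x)=\lambda\int_{y^1>d}\left[\mathcal K(x-y)-\mathcal K(x-y^*)\right]\left[\varrho(y^*)-\varrho(y)\right]d^3y>0 .
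$$

Differentiating this formula at $x=(d,0,0)$ gives $\theta'(d)<0$ in the same way.

The continuous divided difference $[\theta(r_2)-\theta(r_1)]/(r_2-r_1)$ is thus negative on the compact segment $r_1+r_2=2d$. It remains negative for slightly smaller $d$. Hence every $d>0$ is admissible, and $\theta$ is non-increasing.

## Appendix B: The quadratic forms $Q_j$

The forms are unchanged when a constant is added to $g$, so we take $g(0)=0$. Integration by parts gives

$$
Q_1[g]=\int_0^\infty\left(g'^2+\frac{g^2}{2r^2}\right)dr.\tag{B1}
$$

For the other two forms, let $\tau=\ln r$, and denote $d/d\tau$ by $D$ or by a dot. For $g=r^\nu u$,

$$
\triangle g=r^{\nu-2}(D+\nu)(D+\nu+1)u,\qquad\mathcal Mg=r^\nu\left(D+\nu+\tfrac12\right)u .
$$

Choosing $\nu=3/2$, we obtain

$$
\begin{aligned}
Q_2[g]&=-\int\left[(D^2-\tfrac14)(D^2+4D+\tfrac{15}4)u\right](D+2)u\,d\tau\\
&=\int\left(2\ddot u^2+8\dot u^2+\tfrac{15}8u^2\right)d\tau .
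\end{aligned}\tag{B2}
$$

In the same variables,

$$
\|\triangle g\|^2=\int\left(\ddot u^2+\tfrac{17}2\dot u^2+\tfrac{225}{16}u^2\right)d\tau,\qquad
\|g'/r\|^2=\int\left(\dot u^2+\tfrac94u^2\right)d\tau .
$$

Comparing coefficients with (B2), and using (B1), proves (15).

For $Q_3$, choose $\nu=5/2$ and put

$$
v=(D+\tfrac12)u,\qquad\mathcal A=(D^2-\tfrac94)(D^2+6D+\tfrac{35}4).
$$

Then

$$
\begin{aligned}
Q_3[g]&=\int\left[(D-\tfrac12)\mathcal Av\right](D+3)u\,d\tau=-\int(\mathcal Av)\,(D+3)v\,d\tau\\
&=\int\left(3\ddot v^2+33\dot v^2+\tfrac{945}{16}v^2\right)d\tau\ge0 .
\end{aligned}\tag{B3}
$$

It remains to check the boundary terms. At the center, $g=g_2r^2+O(r^4)$. In (B2) this gives $u=O(r^{1/2})$. In (B3) it gives $u=O(r^{-1/2})$ but $v=O(r^{3/2})$, because $D+\frac12$ annihilates the leading term. The same estimates hold for the required $\tau$-derivatives, so all boundary terms vanish there.

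At infinity, the boundary terms of $Q_j$ are combinations of $r^{i+l+1-2j}g^{(i)}g^{(l)}$ with $i+l\le2j$. By (12), each of them is $O(r^{-1})$.
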